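\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LAS}{\mathcal{LAS}}
\newcommand{\Cm}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ave}{Ave}

\begin{document}

\title{\Large A Short Analysis of the Large Average Submatrix Algorithm\\ on a Gaussian Random Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Large Average Submatrix ($\LAS$) algorithm searches for a $k\times k$ submatrix with a large average entry by optimizing its columns and its rows in turn. Gamarnik and Li proved that, for fixed $k$ and an $n\times n$ matrix of independent standard Gaussians, the number of steps is stochastically bounded and the output has average $(1+o(1))\sqrt{2\log n/k}$. Their proof determines the limiting law of each step conditioned on the history of the algorithm, and then builds a sequence of events that forces termination.

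We give an elementary proof of about two pages which needs neither ingredient. By comparing the algorithm with its run on the matrix with one row or column deleted, we show that a successful $s$-th step is unlikely to gain much less than $1/s$, while the first $t$ steps after the initial one gain $O(\sqrt{\log t})$ in total. The harmonic sum grows faster than $\sqrt{\log t}$, so the algorithm stops. The proof also places the output within a stochastically bounded distance of $\sqrt{2\log n/k}$. A brief supplement shows that the limiting tail of the number of steps is superexponential.
\end{abstract}

\section{Introduction}

Let $\Cm^n$ be an $n\times n$ matrix of independent standard normal random variables, and suppose that we wish to find a $k\times k$ submatrix whose average entry is large. Shabalin, Weigman, Perou and Nobel~\cite{SWPN}, who met this problem in the biclustering of genomic data, proposed the Large Average Submatrix ($\LAS$) algorithm. It chooses the best $k$ columns for the current rows, then the best $k$ rows for the current columns, and repeats until nothing changes.

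Bhamidi, Dey and Nobel~\cite{BDN} showed that for fixed $k$ the best submatrix has average $(2+o(1))\sqrt{\log n/k}$, whereas a typical fixed point of $\LAS$ has average only $(1+o(1))\sqrt{2\log n/k}$. This left open whether the fixed point that $\LAS$ actually reaches has the typical value. The main theorem of Gamarnik and Li~\cite{GL} says that it does, and that it is reached after a stochastically bounded number of steps. Later work has found the threshold for online algorithms~\cite{BGG} and has considered tensors~\cite{EKPZ,HK} and submatrices of linear size~\cite{Sto}. For $k=1$ the algorithm is the best response dynamics of a two-player random potential game, whose running time is well understood~\cite{DG,MQS}. For $k\ge2$ we know of no proof of the theorem other than the original one.

That proof has three layers. The first is a limit theorem, adapted from~\cite{BDN}, for the best submatrix in a strip of $k$ rows or columns. The second shows that the limit persists, uniformly, under conditioning on the history of the algorithm. The third uses the limit law to arrange a sequence of events, spread over about $2k$ steps, after which the algorithm must stop.

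The purpose of this paper is to give a proof that avoids all three. Two observations take their place. The first concerns dependence. Until a given row is selected, the algorithm behaves exactly as it would if that row were deleted, and the run with the row deleted is independent of the row. Moreover, a row that is good enough for step $s$ of the deleted run has been selected in the true run by step $s$, and at most $ks$ rows are selected in these steps. A union bound over the $n$ rows therefore costs a factor $ks$ rather than $n$. The second observation concerns termination. We do not need to describe how the algorithm stops, because it cannot keep gaining for long. The union bound shows that the gain of a successful step $s+1$ is unlikely to be much smaller than $1/s$. It also shows that steps $2,\ldots,t$ gain only $O(\sqrt{\log t})$ together. These two statements are incompatible with a long run.

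Several ingredients come from earlier work. Leave-one-out runs are a standard device in the study of iterative algorithms; see, for example,~\cite{MWCC}. Comparing the range of an objective function with an anti-concentration bound on its increments is the usual strategy in the smoothed analysis of local search~\cite{ER,ABPW}. The independence of a Gaussian sample mean and its residuals is used for this problem in~\cite{BDN,GL}. From~\cite{GL} we take the observations that discarded rows and columns do not come back and that a weak column is replaced at a definite gain, as well as the plan of bounding the running time first and the output afterwards. No result of these papers is assumed below.

Section~\ref{sec:results} describes the algorithm and states the results. Section~\ref{sec:LAS} contains the complete proof of the theorem of Gamarnik and Li. Section~\ref{sec:tail}, which is not needed for that theorem, improves the tail bound, and Section~\ref{sec:concl} lists some open questions.

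We end the introduction with notation. We write $[n]=\{1,\ldots,n\}$. The symbol $o(1)$ refers to $n\to\infty$ with all other parameters fixed, and an event holds with high probability (w.h.p.) if its probability is $1-o(1)$. The letter $Z$ denotes a standard normal variable. We use the bound $\pr(Z>x)\le \min(1,1/x)\,e^{-x^2/2}$ for $x>0$.

\section{Main Results}\label{sec:results}

Fix $k\ge1$, let $n>k$, and write $\Cm=\Cm^n$. Let $\Cm_{I,J}$ be the submatrix with rows $I$ and columns $J$, and let $\Ave(\cdot)$ denote the average entry of a matrix. Almost surely, distinct submatrices have distinct averages, so we ignore ties. By symmetry, the choice of the initial submatrix below involves no loss of generality.

\medskip
\noindent\textbf{The $\LAS$ algorithm.}
\begin{description}
\item[Initialize:] $I_0=J_0=[k]$.
\item[Column step ($s=1,3,\ldots$):] Put $I_s=I_{s-1}$. Let $J_s$ consist of the $k$ columns with the largest sums over $I_s$.
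\item[Row step ($s=2,4,\ldots$):] Put $J_s=J_{s-1}$. Let $I_s$ consist of the $k$ rows with the largest sums over $J_s$.
\item[Output:] The current submatrix, as soon as a step leaves it unchanged.
\end{description}

Write $\Cm_s=\Cm_{I_s,J_s}$. The recursion defines $\Cm_s$ for all $s\ge0$, even after the output has been produced, and $\Ave(\Cm_s)$ is nondecreasing in $s$. The number of steps $T=T_{\LAS}$ is the least $s\ge0$ with $\Cm_{s+1}=\Cm_s$, and the output is $\Cm_T$. Counting the last, unsuccessful search would add one to $T$, which has no effect on the following theorem.

\begin{theorem}\label{thm:main}
Let $k\ge 1$ be fixed. For each $\epsilon>0$ there exists $N=N(k,\epsilon)$ such that $\pr(T_{\LAS}\ge N)\le\epsilon$ whenever $n\ge N$. Moreover, for every sequence $\omega_n\to\infty$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\pr\left(\Big|\Ave(\Cm_{T_{\LAS}})-\sqrt{\frac{2\log n}{k}}\Big|\le\omega_n\right)=1.
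\end{equation}
\end{theorem}

This contains Theorem~2.1 of~\cite{GL}, where $\omega_n$ is assumed to satisfy $\log\log n=O(\omega_n)$ and $\omega_n=o(\sqrt{\log n})$. The argument of~\cite{GL} also gives geometric decay in $t$ of $\limsup_n\pr(T_{\LAS}\ge t)$. Our second result shows that the simpler method does not lose this information, and in fact improves it.

\begin{theorem}\label{thm:tail}
For each fixed $k\ge1$ there exists $t_0(k)$ such that
\[
\limsup_{n\to\infty}\pr(T_{\LAS}\ge t)\le t^{-t/7}\qquad\text{for all integers }t\ge t_0(k).
\]
\end{theorem}

\section{Analysis of the $\LAS$ algorithm}\label{sec:LAS}

\subsection{Preliminary results}

Put $\mu=\sqrt{2\log n/k}$. A \emph{line} is a row or a column. Definitions and arguments given for rows apply to columns with the two roles exchanged. We first show that a step can always find lines whose sums are almost $k\mu$.

\begin{lemma}\label{lem:strips}
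Fix $\eta>0$. W.h.p., for every set $J$ of $k$ columns at least $k$ rows have sum at least $k\mu-\eta$ over $J$, and the same holds with rows and columns exchanged.
\end{lemma}

\begin{proof}
Let $h=\eta/(2\sqrt k)$. For large $n$, a given row has the required sum with probability
\[
q=\pr\big(Z\ge\sqrt{2\log n}-2h\big)\ge \frac{h}{\sqrt{2\pi}}\,e^{-(\sqrt{2\log n}-h)^2/2}
=\frac{h}{n\sqrt{2\pi}}\,e^{h\sqrt{2\log n}-h^2/2}.
\]
Thus $nq/\log n\to\infty$. Fix $k$ disjoint groups of $\lfloor n/k\rfloor$ rows. The probability that for some $J$ some group contains no such row is at most $kn^k e^{-q\lfloor n/k\rfloor}=o(1)$.
\end{proof}

\subsection{Rows and columns selected for the first time}\label{sec:loo}

A line is \emph{visited} at step $s\ge0$ if it is one of the $2k$ lines that define $\Cm_s$. It is \emph{new} at step $s\ge1$ if it is visited then and at no earlier step. Given $L>0$, a row $i$ that is new at step $s$ is called \emph{$L$-regular} if
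\begin{equation}\label{eq:regular}
\Ave(\Cm_{i,J_s})\le\mu
\qquad\text{and}\qquad
\Cm_{ij}\le
\begin{cases}
\mu+L, & j\in J_s,\\
L, & j\in (J_0\cup\cdots\cup J_{s-1})\setminus J_s.
\end{cases}
\end{equation}
For $s\ge1$ define the \emph{deficit}
\[
d_s=k\mu-
\begin{cases}
\text{the smallest column sum of }\Cm_s, & s\text{ even},\\
\text{the smallest row sum of }\Cm_s, & s\text{ odd}.
\end{cases}
\]
It measures the weakest of the lines that step $s+1$ may replace. The next lemma deals with all of the dependence between steps.

\begin{lemma}\label{lem:new}
Let $s\ge1$ and $L,\delta>0$.
\begin{enumerate}
\item[(a)] $\pr(\text{some line is new at step $s$ and not $L$-regular})\le k^2s^2e^{-L^2/2}+o(1)$.
\item[(b)] If $k\ge2$, then $\pr(\text{some line is new at step $s$, and }0\le d_s\le\delta)\le k^2s\delta$ for all $n>k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $s$ is a row step. For each $i>k$, run the algorithm on $\Cm$ with row $i$ deleted, keeping the labels of the other rows. Mark the objects of this run with a superscript $(i)$, and put
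\[
a_i=\Ave\big(\Cm_{i,J_s^{(i)}}\big),\qquad z_{ij}=\Cm_{ij}-a_i\one\{j\in J_s^{(i)}\}\quad(j\in[n]).
\]
Let $\cF_i$ be the $\sigma$-field generated by $a_i$ and all rows other than $i$. The set $J_s^{(i)}$ is a function of those other rows, and a Gaussian sample mean is independent of its residuals. Hence $a_i$ is $N(0,1/k)$, and given $\cF_i$ the vector $(z_{ij})_j$ is centered Gaussian, with variance $1-1/k$ for $j\in J_s^{(i)}$ and variance $1$ otherwise. In particular,
\begin{equation}\label{eq:max}
\pr\big(\max_i a_i>\mu\big)\le n\,\pr\big(Z>\sqrt{2\log n}\big)=o(1).
\end{equation}

Let $\cA_i\in\cF_i$ be the event that $a_i$ exceeds the smallest row average of $\Cm_s^{(i)}$. Deleting a row that a step does not select has no effect on that step. So if row $i$ is not visited before step $s$, then the two runs agree through step $s-1$, we have $J_s=J_s^{(i)}$, and $i\in I_s$ exactly when $\cA_i$ holds. It follows that
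\[
\{\text{row $i$ is new at step }s\}\ \subset\ \cA_i\ \subset\ \{\text{row $i$ is new at one of the steps }1,\ldots,s\}.
\]
By the second inclusion at most $ks$ of the events $\cA_i$ occur, so $\sum_i\pr(\cA_i)\le ks$. By the first, any events $\cB_i$ with $\pr(\cB_i\mid\cF_i)\le\beta$ satisfy
\begin{equation}\label{eq:union}
\pr(\text{for some $i$, row $i$ is new at step $s$ and $\cB_i$ holds})\le\sum_{i}\pr(\cA_i\cap\cB_i)\le ks\beta.
\end{equation}

For (a), let $\cB_i$ be the event that $z_{ij}>L$ for some $j\in J_0^{(i)}\cup\cdots\cup J_{s-1}^{(i)}$. We may take $\beta=kse^{-L^2/2}$. If row $i$ is new at step $s$, $a_i\le\mu$ and $\cB_i$ fails, then the row is $L$-regular. Thus (a) follows from (\ref{eq:max}) and (\ref{eq:union}).

For (b), note that if row $i$ is new at step $s$, then $\Cm_s$ is obtained from $\Cm_s^{(i)}$ by putting row $i$ in place of the weakest row. Its column sums are then $b_{ij}+z_{ij}$, $j\in J_s^{(i)}$, where $b_{ij}$ is $a_i$ plus the sum of column $j$ over the best $k-1$ rows of $\Cm_s^{(i)}$. Let $\cB_i$ be the event that $b_{ij}+z_{ij}\in[k\mu-\delta,k\mu]$ for some $j\in J_s^{(i)}$. The numbers $b_{ij}$ are $\cF_i$-measurable. Given $\cF_i$, each $z_{ij}$ has variance at least $1/2$, so its density is less than $1$. Hence (\ref{eq:union}) applies with $\beta=k\delta$.
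\end{proof}

\subsection{Bounding the total gain. Proof of Theorem~\ref{thm:main}}

Fix an integer $t\ge2$ and a number $L\ge1$, and put $\eta=1/(k+t)$. Let $\cG=\cG(t,L)$ be the event that the conclusion of Lemma~\ref{lem:strips} holds, all entries of $\Cm_0$ are at most $L$, and every line that is new at one of the steps $1,\ldots,t$ is $L$-regular. By Lemmas~\ref{lem:strips} and~\ref{lem:new}(a),
\begin{equation}\label{eq:good}
\pr(\cG^c)\le 2k^2t^3e^{-L^2/2}+o(1).
\end{equation}
On $\cG$ the algorithm can be followed deterministically.

\begin{proposition}\label{prop:gain}
Let $n$ be so large that $\mu>kL+1$. On $\cG$ the following hold.
\begin{enumerate}
\item[(a)] $\mu-\eta/k\le\Ave(\Cm_s)\le\mu+L$ for $1\le s\le t$.
\item[(b)] If $T\ge t$, then some line is new at each of the steps $1,\ldots,t$, the deficits $d_1,\ldots,d_{t-1}$ are nonnegative, and
\[
d_1+\cdots+d_{t-1}\le 2k^2L.
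\]
\end{enumerate}
\end{proposition}

\begin{proof}
Each line selected at a step $s\ge1$ has sum at least $k\mu-\eta$ in $\Cm_s$, which gives the lower bound in (a). Next, every entry whose row and column have both been visited by step $t$ is at most $\mu+L$. Indeed, either it is an entry of $\Cm_0$, or we can apply (\ref{eq:regular}) to whichever of its two lines has the later first visit. This gives the upper bound.

Now let $T\ge t$, so that at each step $s\le t$ some line enters the submatrix. We show by induction on $s$ that every entering line is new. This is clear for $s=1$. Let $s\ge2$ be, say, a row step. By induction, $J_s$ contains a column $j$ that was new at step $s-1$. If a row $i\notin I_{s-1}$ was visited earlier, then $\Cm_{ij}\le L$, because column $j$ is $L$-regular. The sum of row $i$ over $J_s$ is therefore at most
\[
(k-1)(\mu+L)+L<k\mu-\eta,
\]
and row $i$ is not selected. This completes the induction.

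For $1\le s<t$, a line that enters at step $s+1$ is thus $L$-regular, and its sum lies in $[k\mu-\eta,k\mu]$. It beats the weakest parallel line of $\Cm_s$, whose sum is $k\mu-d_s$, so $d_s\ge0$. Exchanging just these two lines is one of the choices open to step $s+1$. Hence
\[
k^2\big(\Ave(\Cm_{s+1})-\Ave(\Cm_s)\big)\ge d_s-\eta .
\]
Summing over $s$ and using (a) gives $\sum_{s=1}^{t-1}d_s\le k^2L+(k+t)\eta\le2k^2L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L=3\sqrt{\log t}$, so that $\pr(\cG^c)\le2k^2t^{-3/2}+o(1)$ by (\ref{eq:good}), and let $n$ be large.

Suppose first that $k\ge2$. Let $\cE=\cG\cap\{T\ge t\}$ and $p=\pr(\cE)$. To bound $p$ we may assume that it is positive. For $1\le s<t$, Proposition~\ref{prop:gain}(b) and Lemma~\ref{lem:new}(b) with $\delta=p/(2k^2s)$ give
\[
\pr\Big(\cE\cap\Big\{d_s>\frac{p}{2k^2s}\Big\}\Big)\ge\frac p2 .
\]
Consequently
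\[
2k^2L\,p\ \ge\ \sum_{s=1}^{t-1}\E[d_s\one_{\cE}]\ \ge\ \frac{p^2}{4k^2}\sum_{s=1}^{t-1}\frac1s\ \ge\ \frac{p^2\log t}{4k^2}.
\]
Thus $p\le 8k^4L/\log t$, and
\begin{equation}\label{eq:tight}
\limsup_{n\to\infty}\pr(T\ge t)\le\frac{24k^4}{\sqrt{\log t}}+\frac{2k^2}{t^{3/2}}.
\end{equation}

For $k=1$ we use the familiar argument with records (compare~\cite{DG,MQS}). Each step reads one line and moves to its maximum. List the entries of $\Cm$ in the order in which they are first read, followed by the unread entries in a fixed order. Each position is determined by the values listed before it, so the list is i.i.d. If $T\ge t$, then the lines read at steps $1,\ldots,t$ have strictly increasing maxima. In particular they are distinct, and step $s$ reads $m_s=n-\lfloor s/2\rfloor$ entries for the first time, among them the maximum of its line. So the first $t$ consecutive blocks of the list, of lengths $m_1\ge\cdots\ge m_t$, have increasing maxima. For $n\ge t$, exchangeability gives
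\begin{equation}\label{eq:k1}
\pr(T\ge t)\le\prod_{s=1}^t\frac{m_s}{m_1+\cdots+m_s}\le\frac1{t!}.
\end{equation}

The bounds (\ref{eq:tight}) and (\ref{eq:k1}) tend to zero as $t\to\infty$. For every $k$ and $\epsilon$ there are therefore $t$ and $n_0$ with $\pr(T\ge t)\le\epsilon$ for all $n\ge n_0$. The first assertion holds with $N=\max(t,n_0)$.

Finally, on $\cG\cap\{T<t\}$ the output is $\Cm_{T+1}$ with $1\le T+1\le t$. By Proposition~\ref{prop:gain}(a) its average is within $L$ of $\mu$. Since $\omega_n\ge L$ for large $n$,
\[
\limsup_{n\to\infty}\pr\big(|\Ave(\Cm_T)-\mu|>\omega_n\big)\le \frac{2k^2}{t^{3/2}}+\limsup_{n\to\infty}\pr(T\ge t).
\]
Letting $t\to\infty$ proves (\ref{eq:main}).
\end{proof}

\section{The tail of the number of steps}\label{sec:tail}

To prove Theorem~\ref{thm:tail} we remove the factor $s$ from Lemma~\ref{lem:new}(b) and put the bound in a form that can be iterated. Fix $\delta>0$. Let $\cD_s$ be the event that $T\ge s$, some line is new at step $s$, and $0\le d_s\le\delta$.

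\begin{lemma}\label{lem:product}
Let $k\ge2$. For every fixed finite set $R$ of positive integers,
\[
\pr\Big(\bigcap_{r\in R}\cD_r\Big)\le(2k^2\delta)^{|R|}+o(1).
\]
\end{lemma}

\begin{proof}
Let $s=\max R$ and $\cH=\bigcap_{r\in R\setminus\{s\}}\cD_r$. By induction it is enough to prove that $\pr(\cH\cap\cD_s)\le2k^2\delta\,\pr(\cH)+o(1)$. Say that $s$ is a row step, and keep the notation of the proof of Lemma~\ref{lem:new}(b). The event $\cH$ is determined by the positions and entries of $\Cm_0,\ldots,\Cm_{s-1}$. It therefore agrees with its counterpart $\cH^{(i)}$ whenever row $i$ is not visited before step $s$.

Let $\cA_i^*\in\cF_i$ be the event that $\cA_i$ and $\cH^{(i)}$ hold, $a_i\le\mu$, $T^{(i)}\ge s-1$, and all row sums of $\Cm_r^{(i)}$ are at least $k\mu-1$ at every row step $r<s$. By (\ref{eq:max}) and Lemma~\ref{lem:strips} with $\eta=1$,
\begin{equation}\label{eq:star}
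\pr(\cH\cap\cD_s)\le\sum_i\pr(\cA_i^*\cap\cB_i)+o(1)\le k\delta\sum_i\pr(\cA_i^*)+o(1).
\end{equation}

Assume $\cA_i^*$, and let $r<s$ be a row step. Since $r+1\le T^{(i)}$, we have $\Ave(\Cm_r^{(i)})<\Ave(\Cm_s^{(i)})$. The outcome of a row step is determined by its column set, so $J_r^{(i)}\ne J_s^{(i)}$. Hence
\[
\sum_{j\in J_r^{(i)}}\Cm_{ij}\le(k-1)\mu+\sum_{j\in J_r^{(i)}}z_{ij}.
\]
Given $\cF_i$, the last sum is centered Gaussian with variance at most $k^2$. For large $n$, with conditional probability at least $1/2$, it is less than $\mu-1$ for all row steps $r<s$ at once. In that case the true run rejects row $i$ at each of these steps in turn, so row $i$ is new at step $s$ and $\cH$ holds. Therefore
\[
\sum_i\pr(\cA_i^*)\le2\sum_i\pr\big(\cH\cap\{\text{row $i$ is new at step }s\}\big)\le2k\,\pr(\cH).
\]
Substituting this into (\ref{eq:star}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
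For $k=1$ use (\ref{eq:k1}). For $k\ge2$ take $L=t^{2/3}$ and $\delta=8k^2t^{-1/3}$, with $t\ge4$ so large that $2k^2\delta\le1$. On $\cG\cap\{T\ge t\}$, Proposition~\ref{prop:gain}(b) allows at most $2k^2L/\delta=t/4$ of the deficits $d_1,\ldots,d_{t-1}$ to exceed $\delta$. So at least $t/2$ of the events $\cD_1,\ldots,\cD_{t-1}$ occur. Lemma~\ref{lem:product}, a union bound over subsets of $[t-1]$, and (\ref{eq:good}) give
\[
\limsup_{n\to\infty}\pr(T\ge t)\le2^t\big(16k^4t^{-1/3}\big)^{t/2}+2k^2t^3e^{-t^{4/3}/2}.
\]
The right side is at most $t^{-t/7}$ once $t$ is large in terms of $k$.
\end{proof}

\section{Conclusions and Open Questions}\label{sec:concl}

For fixed $k$, the behavior of $\LAS$ follows from the leave-one-out bound (\ref{eq:union}) and a count of the gain available to the algorithm. Our tail estimates let $n\to\infty$ before $t\to\infty$, as does the argument of~\cite{GL}. It would be interesting to know whether a superexponential bound holds uniformly in $n$ and $t$ for every $k$, and what the best constant in the exponent of Theorem~\ref{thm:tail} is.

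A second question is how the number of steps depends on $k$, especially when $k$ grows with $n$. Inequality (\ref{eq:union}) holds for all $k<n$. However, our proof that discarded lines stay out needs $\mu$ to be large compared with $k$, and some other idea seems necessary when $k$ is of order $\log n$ or larger.

\end{document}
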